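\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hh}{\mathbb{H}^{2}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ga}{\boldsymbol{\Gamma}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\rr}{\varrho}
\newcommand{\half}{\tfrac12}
\newcommand{\St}{\Sigma_{\mathrm{temp}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Resonances of every frequency]{L-functions and resonances of every frequency for infinite index congruence subgroups of $SL_2(\Z)$}
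\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset SL_2(\Z)$ be non-elementary and convex co-compact, with limit set of dimension $\delta$, and let $X_p=\Gamma(p)\backslash\hh$. For $\delta>3/4$, Jakobson and Naud found $(p-1)/2$ resonances of $X_p$ with $\Re s\geq\delta-3/4-\epsilon$ in a slowly growing window of frequencies. We show that the frequency can be prescribed. For every $\delta$, every real $t$ and all large $p$, there are $\asymp p^3$ resonances with $|\Im s-t|<\epsilon$ and $\Re s>\delta/2-\kappa(t)-\epsilon$, where $\kappa(t)=O(\min(t^2,|t|))$. In windows of size $\epsilon(1+|t|)$ the count is $\asymp p^3(1+|t|)^2$, uniformly in $t$, and every non-trivial $L$-function of the covering contributes its share. For suitable $\Gamma$, the loss $\kappa$ is arbitrarily small on an arbitrarily long range of frequencies.
\end{abstract}
\maketitle
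\tableofcontents

\section{Introduction and results}

On a surface of infinite area, waves leak out to infinity. Resonances describe how they do so: each one records a frequency of oscillation and a rate of decay. This paper is about the frequencies that occur on congruence surfaces of large level.

Let $X=\Gamma\backslash\hh$ be a non-elementary convex co-compact hyperbolic surface of infinite area; see \cite{Bo} for background. It consists of a compact core $N$ with geodesic boundary and finitely many funnels. The core is the quotient of the convex hull of the limit set $\Lambda$. We write $\delta\in(0,1)$ for the dimension of $\Lambda$, and $\omega>0$ for the least distance between two distinct boundary geodesics of the convex hull. The resolvent $(\Delta_X-s(1-s))^{-1}$ of the positive Laplacian continues meromorphically to $\C$, and its poles form the multiset $\mathcal R_X$ of \emph{resonances}. They lie in $\{\Re s\leq\delta\}$, and the frequency of a resonance $s$ is $\Im s$. A conjecture of Jakobson and Naud \cite{JN0} singles out $\Re s=\delta/2$ as the critical line.

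Suppose that $\Gamma$ is a free subgroup of $SL_2(\Z)$, identified with its image in $PSL_2(\R)$. For $p$ prime, put
$$\Gamma(p)=\{\gamma\in\Gamma:\gamma\equiv I\bmod p\},\qquad X_p=\Gamma(p)\backslash\hh .$$
For large $p$ the covering $X_p\to X$ has Galois group $\G=SL_2(\mathbb F_p)$, see \cite{Ga}. Jakobson and Naud \cite{JN} (see also \cite{JNS}) proved that if $\delta>\frac34$, then for $\epsilon,\beta>0$ and $p$ large, $X_p$ has at least $\frac{p-1}2$ resonances in
\begin{equation}\label{old}
\{\Re s\geq\delta-\tfrac34-\epsilon,\ |\Im s|\leq(\log\log p)^{1+\beta}\}.
\end{equation}
They asked whether the window could be made bounded. Soares \cite{So} kept the region \eqref{old}, allowed $\delta>\half$, and raised the count to $p^{4\delta-2-\epsilon}$. Pohl and Soares \cite{PS} showed that a large disc $|s|\leq r$ contains $\asymp p^3r^2$ resonances. None of these results produces a resonance near a given frequency.

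As in \cite{JN}, we work with $L$-functions. For a unitary representation $\rr$ of $\Gamma$, of finite dimension $d_\rr$ and with character $\chi_\rr$, the product over primitive conjugacy classes
$$L(s,\rr)=\prod_{\mathcal C}\prod_{k\geq0}\det\bigl(1-\rr(\mathcal C)e^{-(s+k)l(\mathcal C)}\bigr),\qquad\Re s>\delta,$$
extends to an entire function. For large $p$ the Selberg zeta function of $X_p$ factors over the irreducible representations of $\G$ as
\begin{equation}\label{factor}
Z_{\Gamma(p)}(s)=\prod_\rr L(s,\rr)^{d_\rr},
\end{equation}
see \cite{JN,JNS}. By Patterson and Perry \cite{PP}, its zeros are the resonances of $X_p$, with multiplicity, together with topological zeros at $0,-1,-2,\dots$

Call a sequence $(\rr_n)$ \emph{asymptotically regular} if $\chi_{\rr_n}(\gamma)/d_{\rr_n}\to0$ for every $\gamma\neq e$. Given a constant $A>0$, set $\kappa(0)=0$ and
$$\kappa(t)=\min\Bigl\{At^2,\ \frac5\omega\Bigl(|t|+\frac1{|t|}\Bigr)\Bigr\},$$
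$$\Omega_+=\{\Re s>\delta/2\},\qquad\Omega_-=\{\Re s<\delta/2-\kappa(\Im s)\}\setminus\half\Z .$$
Our first result uses no arithmetic.

\begin{thm}\label{main1}
If $A=A(\Gamma)$ is large enough, the following hold.
\begin{enumerate}
\item For every $\rr$, each zero $s=\sigma+it\notin\half\Z$ of $L(s,\rr)$ satisfies
\begin{equation}\label{sector}
\sigma\geq-\frac{\pi|t|+3}{\omega},\qquad\text{and}\qquad\sigma\geq\frac12-\frac5\omega\Bigl(|t|+\frac1{|t|}\Bigr)\ \text{ if }t\neq0.
\end{equation}
\item There is a harmonic function $U\not\equiv0$ on $\Omega_-$ such that, for every asymptotically regular sequence, $d_{\rr_n}^{-1}\log|L(\cdot,\rr_n)|$ tends to $U$ in $L^1_{loc}(\Omega_-)$ and to $0$ in $L^1_{loc}(\Omega_+)$. In particular, compact subsets of $\Omega_\pm$ contain $o(d_{\rr_n})$ zeros.
\item For such a sequence, every connected open set $O\subset\{\Im s>0\}$ that meets both $\Omega_+$ and $\Omega_-$ contains at least $c\,d_{\rr_n}$ zeros of $L(s,\rr_n)$, for some $c>0$ and all large $n$.
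\end{enumerate}
\end{thm}

We fix such an $A$, and define
$$B(t,\epsilon)=\bigl\{\Re s>\delta/2-\kappa(t)-\epsilon,\ \ |\Im s-t|<\epsilon(1+|t|)\bigr\}.$$
Here is our main result.

\begin{thm}\label{main2}
Let $\Gamma\subset SL_2(\Z)$ be as above, with any value of $\delta$. For each $\epsilon\in(0,1)$ there are $C$ and $p_0$ such that for all primes $p\geq p_0$ and all $t\in\R$,
$$C^{-1}p^3(1+|t|)^2\leq\#\,\mathcal R_{X_p}\cap B(t,\epsilon)\leq Cp^3(1+|t|)^2 .$$
Moreover, for every non-trivial irreducible representation $\rr$ of $\G$, the function $L(s,\rr)$ has at least $C^{-1}d_\rr(1+|t|)^2$ non-real zeros in $B(t,\epsilon)$.
\end{thm}

The case $t=0$ already contains the theorem of \cite{JN}, with $\delta/2$ in place of $\delta-\frac34$ and with a bounded window. The point of Theorem \ref{main2} is that $t$ is arbitrary: \emph{every interval of frequencies carries a number of resonances proportional to the degree of the covering.} By Theorem \ref{main1}(2), the number $\delta/2$ cannot be increased.

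The best possible statement at a fixed frequency would have $\kappa(t)=0$. We do not prove this for $t\neq0$. We do come arbitrarily close to it for groups whose funnels are far apart.

\begin{cor}\label{wide}
Let $\epsilon\in(0,1)$ and $T\geq1$. If $\omega$ is large enough in terms of $\epsilon$ and $T$, then $\delta>1-\epsilon$, and there is $c>0$ such that for all large $p$ and all $|t|\leq T$,
$$\#\,\mathcal R_{X_p}\cap\{|s-\delta/2-it|<\epsilon\}\geq cp^3 .$$
There are convex co-compact groups $\Gamma\subset SL_2(\Z)$ with $\omega$ arbitrarily large.
\end{cor}

We can also bound the gaps between frequencies.

\begin{propo}\label{gaps}
For each $T>0$ there is $C$ such that, for $p$ large and $0\leq t\leq T$, every non-trivial factor $L(s,\rr)$ of \eqref{factor} has a zero with $t<\Im s<t+C/\log\log p$.
\end{propo}

The proof uses no trace formula. A limit of $d_\rr^{-1}\log|L(s,\rr)|$ vanishes far to the right. Because of the topological zeros, it cannot vanish identically near the negative axis. It therefore fails to be harmonic somewhere on every path from one region to the other, and zeros accumulate there. Most of the work goes into showing that the limit is harmonic on all of $\Omega_-$, which makes these paths short.

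Several ideas come from elsewhere. The scarcity of resonances of $X_p$ in $\Omega_+$ is due to \cite{JN1}. Calder\'on, Magee and Naud \cite{CMN} studied the transfer operator twisted by the regular representation on $\Omega_+$, using an inequality of Haagerup type. The comparison of finite determinants with a Fuglede--Kadison determinant is familiar from L\"uck's work \cite{Lu}, and McKenzie \cite{Mc} recently used such a comparison, at real parameters, to prove an Alon--Boppana bound for non-backtracking matrices of graphs. Invariant distributions on limit sets and Riesz operators on boundaries are studied in \cite{BO} and \cite{BP}.

In \S2 we reduce the convergence of determinants to the absence of certain vector valued functionals on $\Lambda$. We rule these out far to the left and near $(-\infty,0]$ in \S3, and between $0$ and $\delta/2$ in \S4. The results above are deduced in \S5.

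\section{Vector valued transfer operators and limits of determinants}

\subsection{Schottky coding}
By \cite{Bu}, after a conjugation there are open discs $\D_a$ centred on $\R$, with disjoint closures and indexed by $2m\geq4$ letters, and generators $\gamma_a=\gamma_{\bar a}^{-1}$ of the free group $\Gamma$, such that $\gamma_a$ maps the exterior of $\D_{\bar a}$ onto $\D_a$. All words below are reduced. For $w=a_1\cdots a_n$ we write $|w|=n$, $w^-=a_1\cdots a_{n-1}$ and
$$\gamma_w=\gamma_{a_1}\cdots\gamma_{a_n},\quad\D_w=\gamma_{w^-}\D_{a_n},\quad\Lambda_w=\Lambda\cap\D_w,\quad r_w=\operatorname{diam}\D_w .$$
We put $\D_\emptyset=\bigcup_a\D_a$ and denote by $1_w$ the indicator of $\D_w$. The notation $v\preceq u$ means that $v$ is a prefix of $u$. Let $\mu$ be the Patterson--Sullivan probability measure, which satisfies $\int\phi\,d\mu=\int(\gamma')^\delta\,\phi\circ\gamma\,d\mu$, and let $\mu_w=\mu(\Lambda_w)$. The standard distortion estimates \cite[\S2]{BD} give $\theta<1$ such that
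\begin{equation}\label{dist}
\begin{gathered}
r_{w^-}\lesssim r_w\leq\theta r_{w^-},\qquad\dist(\D_w,\Lambda\setminus\Lambda_w)\asymp r_w,\\
\mu_w\asymp r_w^\delta,\qquad|\gamma_{w^-}'|\asymp r_w\ \text{ on }\D_{a_n}.
\end{gathered}
\end{equation}
We write $s=\sigma+it$. Powers such as $(\gamma')^s$ or $|\xi-\cdot|^{-2s}$ are defined at real points and continued analytically from there.

\subsection{Transfer operators}
Let $H$ be the Bergman space of $\D_\emptyset$. Define $T_{a,s}\phi$ to be $(\gamma_a')^s\,\phi\circ\gamma_a$ on $\D_b$ for $b\neq\bar a$, and $0$ on $\D_{\bar a}$. This is an entire family of trace class operators on $H$. Let $\rr$ be a unitary representation on a Hilbert space $V$, possibly of infinite dimension. On the space $V\otimes H^*$ of Hilbert--Schmidt maps $D:H\to V$, set
$$\lt_{\rr,s}D=\sum_a\rr(\gamma_a)\,D\,T_{a,s}.$$
When $d_\rr<\infty$, this is the transpose of the operator $F\mapsto\sum_a(T_{a,s}F)\rr(\gamma_a)$ on row vectors used in \cite{JN}, so $L(s,\rr)=\det(1-\lt_{\rr,s})$. Uniformly in $\rr$ we have
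\begin{equation}\label{growth}
\log|L(s,\rr)|\lesssim d_\rr(1+|s|^2)\ \text{ on }\C,\qquad|\log L(s,\rr)|\lesssim d_\rr\ \text{ for }\sigma\geq2 .
\end{equation}
The first bound is proved in \cite{PS}, and the second is clear from the product. Pairing each class with its inverse shows that $L(\bar s,\rr)=\overline{L(s,\rr)}$. We also need the topological zeros of each individual $L$-function.

\begin{lem}\label{top}
For each integer $k\geq0$, $L(s,\rr)$ vanishes at $s=-k$ to order at least $(2k+1)d_\rr$.
\end{lem}

\begin{proof}
Let $E$ be the space of row vector valued polynomials of degree at most $2k$. The maps $S_aP=(\gamma_a')^{-k}(P\circ\gamma_a)\rr(\gamma_a)$ preserve $E$, and $S_{\bar a}=S_a^{-1}$. The transfer operator sends the function equal to $P_b\in E$ on each $\D_b$ to the function equal to $\sum_aS_aP_a-S_{\bar b}P_{\bar b}$ on $\D_b$. So $(P_b)$ is fixed as soon as $\sum_aS_aP_a=0$ and $P_b=-S_{\bar b}P_{\bar b}$ for all $b$. The conditions for $b$ and $\bar b$ are equivalent. Hence the fixed space has dimension at least $(m-1)\dim E$, and the determinant vanishes at least to that order.
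\end{proof}

\subsection{Conformal functionals}
We call $\rr$ \emph{tempered} if
\begin{equation}\label{haag}
\sum_{|w|=n}|\langle\rr(\gamma_w)v,v'\rangle|^2\leq(n+1)^2\|v\|^2\|v'\|^2\qquad(n\geq0,\ v,v'\in V).
\end{equation}
The regular representation $\lambda$ is tempered, by Haagerup's inequality \cite{Ha}. A \emph{conformal functional} at $s$ is a non-zero solution of $\lt_{\rr,s}D=D$. Let $\Sigma$ be the set of $s$ at which some unitary representation has a conformal functional, and let $\St\subset\Sigma$ be the set at which some tempered representation has one. All zeros of all $L$-functions lie in $\Sigma$.

Let $D$ be a conformal functional. For $w$ with last letter $a$, and $\phi$ bounded and holomorphic on $\D_w$, put
$$D_w\phi=\rr(\gamma_{w^-})D\bigl(1_a(\gamma_{w^-}')^s\,\phi\circ\gamma_{w^-}\bigr).$$
The equation for $D$ gives $D_w=\sum_{u^-=w}D_u$. So the formula $D\phi=\sum_{|w|=n}D_w\phi$, with $n$ large, extends $D$ to all functions holomorphic near $\Lambda$. This extension satisfies
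\begin{equation}\label{conf}
D\phi=\rr(\gamma)D\bigl((\gamma')^s\,\phi\circ\gamma\bigr),\qquad\gamma\in\Gamma .
\end{equation}
Indeed, for $\gamma=\gamma_a$ and $\phi=1_a\phi$ this follows from the definition. The case $1_a\phi=0$ is the same identity for $\bar a$, read backwards.

\begin{lem}\label{coeff}
Let $v\in V$ and $\nu(\phi)=\langle D\phi,v\rangle$. There is a bounded family $(b_w)_{w\neq\emptyset}$ such that
$$|\nu(1_w\phi)|\leq b_wr_w^\sigma\sup_{\D_w}|\phi|,\qquad\bigl|\nu\bigl((1-1_w)|\xi-\cdot|^{-2s}\bigr)\bigr|\leq b_wr_w^{-\sigma}\quad(\xi\in\Lambda_w).$$
If $\rr$ is tempered, then $\sum_{|w|=n}b_w^2=O(n^2)$.
\end{lem}

\begin{proof}
Let $\gamma=\gamma_{w^-}$ and let $a$ be the last letter of $w$. Write $\xi=\gamma\xi_0$ with $\xi_0\in\Lambda_a$, and recall that $|\gamma\xi_0-\gamma\eta|^2=\gamma'(\xi_0)\gamma'(\eta)|\xi_0-\eta|^2$. The substitution \eqref{conf} turns the two test functions into
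$$1_a(\gamma')^s\,\phi\circ\gamma\qquad\text{and}\qquad\gamma'(\xi_0)^{-s}(1-1_a)|\xi_0-\cdot|^{-2s}.$$
Their norms in $H$ are $O(r_w^\sigma\sup|\phi|)$ and $O(r_w^{-\sigma})$. So we may take $b_w=C\|D^*\rr(\gamma)^{-1}v\|$. For an orthonormal basis $(e_j)$ of $H$ we have $b_w^2=C^2\sum_j|\langle\rr(\gamma)De_j,v\rangle|^2$, and \eqref{haag} gives the last claim.
\end{proof}

Thus $|\nu(\phi)|\leq C_\phi\sum_{|w|=n}b_wr_w^\sigma$ for large $n$. By \eqref{dist}, $\sum_{|w|=n}r_w^y$ decays exponentially when $y>\delta$. Using Cauchy--Schwarz in the tempered case, we obtain
\begin{equation}\label{right}
\Sigma\subset\{\sigma\leq\delta\},\qquad\St\subset\{\sigma\leq\delta/2\}.
\end{equation}

\subsection{Convergence of determinants}
We use the following facts \cite[Theorem 4.1.9]{Ho}. Let $u_n$ be subharmonic on a domain and locally uniformly bounded above. Unless $u_n\to-\infty$ locally uniformly, a subsequence converges in $L^1_{loc}$ to a subharmonic function $u$. Along it, $\limsup u_n\leq u$ everywhere, with equality almost everywhere. The Riesz measures then converge weakly. For the logarithm of the modulus of a holomorphic function, the Riesz measure counts the zeros.

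\begin{propo}\label{limit}
Let $\Omega$ be a connected open set which is disjoint from $\St$ and contains a point $s_0\notin\Sigma$. There is a harmonic function $U$ on $\Omega$ such that $u_n=d_{\rr_n}^{-1}\log|L(\cdot,\rr_n)|\to U$ in $L^1_{loc}(\Omega)$ for every asymptotically regular sequence.
\end{propo}

\begin{proof}
\emph{Step 1: lower bounds.} Fix $s$. Suppose that $\|D_j\|=1$ and $(1-\lt_{\rr'_j,s})D_j\to0$ for some unitary representations $\rr_j'$. Let $\rr$ be their ultraproduct along a free ultrafilter, and let $D\phi$ be the class of $(D_j\phi)_j$. Then $D$ is Hilbert--Schmidt and $\lt_{\rr,s}D=D$. If $D$ were zero, then $D_j\to0$ strongly along the ultrafilter. Since $T_{a,s}$ is Hilbert--Schmidt, $D_jT_{a,s}$ would tend to $0$ in Hilbert--Schmidt norm, contradicting $\|D_j\|=1$. Hence $s\in\Sigma$. If all $\rr_j'$ equal $\lambda$, then \eqref{haag} passes to $\rr$ and $s\in\St$.

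It follows that $M_s=1-\lt_{\lambda,s}$ is bounded below for each $s\in\Omega$, and that $1-\lt_{\rr,s_0}$ is bounded below uniformly in $\rr$.

\emph{Step 2: the function $U$.} The von Neumann algebra $\lambda(\Gamma)''\,\overline\otimes\,B(H^*)$ has a faithful semifinite trace $\tau$ with $\tau(\lambda(\gamma)\otimes T)=1_{\gamma=e}\operatorname{Tr}T$. Put $Q=(M_s^*M_s)^{-1}M_s^*$. The orthogonal projection $1-M_sQ=\lt_{\lambda,s}Q-Q\lt_{\lambda,s}$ has trace zero, so $M_s$ is invertible. Define
$$U(s)=\half\tau\bigl(\log M_s^*M_s\bigr).$$
Its complex derivative $\partial_sU=\half\tau(M_s^{-1}\partial_sM_s)$ is holomorphic, so $U$ is harmonic.

\emph{Step 3: comparison.} Fix $s\in\Omega$ and write $(1-\lt_{\rr,s})^*(1-\lt_{\rr,s})=1+K_\rr$. Here $K_\rr$ is a finite sum $\sum\rr(\gamma)\otimes K_\gamma$ with trace class coefficients independent of $\rr$. Asymptotic regularity gives
$$d_{\rr_n}^{-1}\operatorname{Tr}\bigl(K_{\rr_n}\psi(K_{\rr_n})\bigr)\longrightarrow\tau\bigl(K_\lambda\psi(K_\lambda)\bigr)$$
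for polynomials $\psi$. The operator norms and the normalized trace norms of the $K_\rr$ are bounded, so this extends to continuous $\psi$. Take $y\psi(y)=\log\max(1+y,c)$ with $c>0$ small. By Step 1 we get $\limsup u_n\leq U$ on $\Omega$, and $u_n(s_0)\to U(s_0)$.

Every subsequence therefore has a further subsequence converging to a subharmonic $u$ with $u\leq U$ and $u(s_0)\geq U(s_0)$. The maximum principle gives $u=U$.
\end{proof}

\section{Zero-free regions coming from the funnels}

In this section $D$ is a conformal functional at $s$, where $\sigma<\half$ and $2s\notin\Z$. Restricting $\rr$ to the closed invariant span of the range of $D$, we may assume that $V$ is separable.

\subsection{The Poisson transform}
Let $P(z,\eta)=\Im z/|z-\eta|^2$ and $F(z)=D(P(z,\cdot)^s)$. The function $F:\hh\to V$ is real analytic, and by \eqref{conf},
$$\Delta F=s(1-s)F,\qquad F(\gamma z)=\rr(\gamma)F(z).$$
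Moreover $F\neq0$. Otherwise $D((y-\cdot)^{-2s})=0$ for all large real $y$. Expanding in $1/y$ and using $2s\notin\Z$, we would find that $D$ kills all polynomials, which are dense in $H$.

Let $(r,\vartheta)$ be Fermi coordinates around a boundary geodesic of the convex hull, with $r>0$ in the funnel. The metric is $dr^2+\cosh^2r\,d\vartheta^2$. Taking one such geodesic for each component of $\partial N$, we view $f(r)=F(r,\cdot)$, for every $r\in\R$, as an $L^2$ section of the flat bundle over $\partial N$ defined by $\rr$. By the spectral theorem, we may identify the space of sections with a scalar $L^2$ space on which $-i\partial_\vartheta$ is multiplication by a real function $\xi$. Then
\begin{equation}\label{ode}
f''+\tanh r\,f'=\Bigl(k^2+\frac{\xi^2}{\cosh^2r}\Bigr)f,\qquad k=\sqrt{s(s-1)},\quad\Re k\geq0 .
\end{equation}
For $r>-\omega/2$, the curves at signed distance $r$ from $\partial N$ bound a compact region $N_r\subset X$. Green's formula gives
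\begin{equation}\label{green}
\cosh r\,\langle f'(r),f(r)\rangle=\int_{N_r}\bigl(\|\nabla F\|^2+k^2\|F\|^2\bigr).
\end{equation}

A ray $\vartheta=\mathrm{const}$ in a funnel does not end in $\Lambda$. So for $\eta$ near $\Lambda$, the function $P(z,\eta)\cosh r$ is positive and analytic in $(\tanh r,\vartheta,\eta)$ up to $\tanh r=1$. Hence $f(r)=\sum_{j\geq0}(\cosh r)^{-s-2j}f_j$ for large $r$. With $a_\pm=(s\pm i\xi)/2$, equation \eqref{ode} reads
$$(j+1)(j+s+\half)f_{j+1}=(j+a_+)(j+a_-)f_j .$$
Therefore $f(r)=\Psi_s(r)f_0$, where $\Psi_s$ is the scalar solution of \eqref{ode} given for $r>0$ by
$$\Psi_s(r)=(\cosh r)^{-s}\,{}_2F_1\bigl(a_+,a_-;s+\half;\cosh^{-2}r\bigr).$$
Write $\Ga$ for Euler's function. Gauss's connection formula at $1$ gives
\begin{equation}\label{cauchy}
\Psi_s(0)=\frac{\sqrt\pi\,\Ga(s+\half)}{\Ga(a_++\half)\Ga(a_-+\half)},\qquad\Psi_s'(0)=-\frac{2\sqrt\pi\,\Ga(s+\half)}{\Ga(a_+)\Ga(a_-)} .
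\end{equation}
Put $c(\xi)=\frac{\Ga(s+1/2)}{2\pi^2\Ga(3/2-s)}\prod_\pm\Ga(1-a_\pm)\Ga(\half-a_\pm)$. By the reflection formula,
$$\frac{\Psi_s(0)}{\Psi_{1-s}(0)}=2c(\xi)\cos\pi a_+\cos\pi a_-,\qquad\frac{\Psi_s'(0)}{\Psi_{1-s}'(0)}=2c(\xi)\sin\pi a_+\sin\pi a_- .$$
Comparing Cauchy data, we conclude that
\begin{equation}\label{connect}
\Psi_s(r)=c(\xi)\bigl(\cosh(\pi\xi)\,\Psi_{1-s}(r)+\cos(\pi s)\,\Psi_{1-s}(-r)\bigr).
\end{equation}

\subsection{A collar estimate}
The first term of \eqref{connect} grows towards the interior of $N$, whereas \eqref{green} forces $f$ to decay in that direction. This limits the width of the collar.

\begin{propo}\label{collar}
If $s\in\Sigma\setminus\half\Z$ and $\sigma<\half$, then
$$\omega\Re\sqrt{s(s-1)}\leq\pi|t|+3 .$$
Consequently every $s\in\Sigma\setminus\half\Z$ satisfies \eqref{sector}.
\end{propo}

\begin{proof}
Let $\beta=\Re k$. We may assume $\beta\omega\geq\log4$, so that $h=\beta^{-1}\log2\leq\omega/2$. For a solution $g$ of \eqref{ode} put
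$$J_g=\beta^{-1}\cosh r\,\Re\bigl(\bar k\langle g',g\rangle\bigr),\qquad e_g=\cosh r\Bigl(\|g'\|^2+|k|^2\|g\|^2+\frac{\|\xi g\|^2}{\cosh^2r}\Bigr).$$
Then $J_g'=e_g\geq2\beta|J_g|$. For $j=1,2$, let $[g]_j^2$ be the integral of $e_g$ over the interval $-\omega/2+[(j-1)h,jh]$. Each $[\cdot]_j$ is a seminorm.

By \eqref{green}, $J_f\geq0$ on $[-\omega/2,\infty)$, so $J_f(r+h)\geq4J_f(r)$ there. Hence
\begin{equation}\label{grow}
[f]_2^2\geq3J_f(-\omega/2+h)\geq3[f]_1^2 .
\end{equation}

By \eqref{connect} we have $f(r)=g(r)+b\,g(-r)$, where
$$g(r)=c(\xi)\cosh(\pi\xi)\Psi_{1-s}(r)f_0,\qquad b=\frac{\cos\pi s}{\cosh\pi\xi}.$$
The energy $e_g$ is finite, because $g(r)=(f(r)-bf(-r))/(1-b^2)$ for large $|\xi|$. Since $\sigma<\half$, the flux $J$ of $\Psi_{1-s}$ tends to $0$ as $r\to+\infty$, for each $\xi$. Integrating in $\xi$, we get $-J_g(r)=\int_r^\infty e_g$. Thus $-e^{2\beta r}J_g(r)$ is positive and non-increasing.

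Normalize so that $J_g(-\omega/2)=-1$. Then $[g]_1^2\geq\frac34$ and $[g]_2^2\leq\frac14$, while
$$[f-g]_j\leq|\cos\pi s|\,|J_g(\omega/2-2h)|^{1/2}\leq4|\cos\pi s|e^{-\beta\omega}=:\varepsilon .$$
Now \eqref{grow} gives $\half+\varepsilon\geq\frac32-\sqrt3\,\varepsilon$. So $e^{\beta\omega}\leq4(1+\sqrt3)|\cos\pi s|\leq e^{\pi|t|+3}$, which is the first claim.

From $k^2=(s-\half)^2-\frac14$ and the triangle inequality we obtain
$$\beta^2\geq\sigma^2-\sigma,\qquad(\Im k)^2\leq t^2+\tfrac14,\qquad\beta|\Im k|=(\half-\sigma)|t| .$$
Hence $-\sigma\leq\beta$ and $\half-\sigma\leq\beta(1+\frac1{2|t|})$. Since $(\pi|t|+3)(1+\frac1{2|t|})\leq5(|t|+\frac1{|t|})$, this proves \eqref{sector}. For $\sigma\geq\half$, \eqref{sector} is trivial.
\end{proof}

\subsection{The negative axis}

\begin{propo}\label{axis}
Every $s_0<0$ has a neighbourhood disjoint from $\Sigma\setminus\half\Z$. The point $s_0=0$ has a neighbourhood disjoint from $\St\setminus\{0\}$.
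\end{propo}

\begin{proof}
Let $\psi=\Psi_s/\Ga(s+\half)$. By \eqref{cauchy}, its Cauchy data extend continuously to all $(s,\xi)$. At $s=s_0$ we have $a_-=\overline{a_+}$, so $\psi(0)\geq0\geq\psi'(0)$, and these two numbers are never both zero. By Stirling's formula, $\psi'(0)/\psi(0)\sim-|\xi|$ as $|\xi|\to\infty$, uniformly for $s$ near $s_0$. Using compactness for the remaining $\xi$, we get
$$\Re\bigl(\psi'(0)\overline{\psi(0)}\bigr)\leq o(1)\int_{-\omega/2}^0|\psi|^2dr\qquad\text{as }s\to s_0,$$
uniformly in $\xi$. Then \eqref{green} at $r=0$ gives
$$\int_N\|\nabla F\|^2\leq\bigl(s_0(1-s_0)+o(1)\bigr)\int_N\|F\|^2,$$
uniformly in $\rr$. For $s_0<0$ this is impossible.

For $s_0=0$, fix a bounded convex subset $Y$ of the convex hull that contains a fundamental domain for $N$ and its images under the generators. By Poincar\'e's inequality, the mean $v$ of $F$ over $Y$ is non-zero and $\|F-v\|_{L^2(Y)}=o(\|v\|)$. Equivariance gives $\|\rr(\gamma_a)v-v\|=o(\|v\|)$ for all $a$. This contradicts \eqref{haag} for any fixed $n$ with $3^n>(n+1)^2$.
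\end{proof}

\section{Tempered functionals to the left of $\delta/2$}

The aim of this section is the following statement.

\begin{propo}\label{disc}
There is $R>0$ such that $\St$ meets neither the interval $(0,\delta/2)$ nor the disc $|s-(\delta/2-R)|<R$.
\end{propo}

Throughout, $0<\sigma<\delta/2$ and $|t|\leq1$. We put $\alpha=\delta/2-s$ and $x=\Re\alpha\in(0,\half)$. In \S4.1 and \S4.2, constants do not depend on $s$ unless a subscript says so. We study the bilinear Riesz form
$$\E(f,g)=\iint f(\xi)g(\eta)|\xi-\eta|^{-2s}\,d\mu(\xi)\,d\mu(\eta).$$
We shall show that it is non-degenerate in the stated region, and that a tempered functional would produce approximate null vectors.

\subsection{Decomposition of the Riesz form}
Let $\mathcal V$ be the space of locally constant functions on $\Lambda$ with $\mu$-mean zero, and let $\av f_u$ be the mean of $f$ over $\Lambda_u$. Each $f\in\mathcal V$ is the finite sum of its martingale differences
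$$f_u=\sum_{w^-=u}(\av f_w-\av f_u)1_w .$$
Each $f_u$ has mean zero, and we write $f_u(w)$ for its value on $\Lambda_w$. Set
$$f^{[k]}=\sum_{|u|=k}f_u,\qquad\|f\|^2=\sum_ur_u^{2x}\int|f_u|^2d\mu .$$
Thus $\|f_u\|\asymp\mu_u^{1/2}r_u^x\sup|f_u|$. Summing a geometric series over the prefixes of $u$, and using $\delta<1$, we get
\begin{equation}\label{tail}
\int_{\Lambda\setminus\Lambda_u}\dist(\eta,\D_u)^{-1-2\sigma}d\mu(\eta)\lesssim r_u^{2x-1}.
\end{equation}
The next lemma splits $\E$ into a diagonal part, two paraproducts and a remainder, in the manner of the $T(1)$ theorem \cite{DJ}.

\begin{lem}\label{split}
For $f,g\in\mathcal V$,
$$\E(f,g)=\sum_u\Bigl(\E(f_u,g_u)+\av g_u\E(f_u,1)+\av f_u\E(g_u,1)\Bigr)+\E'(f,g),$$
where $|\E'(f^{[k]},g^{[l]})|\lesssim\theta^{|k-l|/2}\|f^{[k]}\|\|g^{[l]}\|$. In particular $|\E'(f,g)|\lesssim\|f\|\|g\|$.
\end{lem}

\begin{proof}
Let $u\neq v$ have longest common prefix $z$, and put
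$$W(u,z)=(\mu_u/\mu_z)^{1/2}(r_u/r_z)^{1-x}.$$
If $z\neq u,v$, then using that both $f_u$ and $g_v$ have mean zero, we find
$$|\E(f_u,g_v)|\lesssim\mu_u\mu_vr_ur_vr_z^{-2-2\sigma}\sup|f_u|\sup|g_v| .$$
If $z=v$, let $v'\preceq u$ be the prefix of length $|v|+1$. The function $g_v-g_v(v')$ vanishes on $\Lambda_{v'}$ and $f_u$ has mean zero, so \eqref{tail} gives
$$|\E(f_u,g_v)-g_v(v')\E(f_u,1)|\lesssim\mu_ur_ur_v^{2x-1}\sup|f_u|\sup|g_v| .$$
The numbers $g_v(v')$ add up to $\av g_u$ as $v$ runs over the proper prefixes of $u$. The case $z=u$ is symmetric.

In every case, then, the pair $(u,v)$ contributes $O(W(u,z)W(v,z)\|f_u\|\|g_v\|)$ to $\E'$. By Cauchy--Schwarz,
$$\sum_{u\succeq z,\,|u|=k}W(u,z)\|f_u\|\leq\theta^{(k-|z|)/2}\|1_zf^{[k]}\| .$$
So the words $z$ of length $i$ contribute $O(\theta^{(k+l)/2-i}\|f^{[k]}\|\|g^{[l]}\|)$. It remains to sum over $i\leq\min(k,l)$.
\end{proof}

Let $\Phi_w=\E(1_w,1_w)$. Two distinct children of $u$ interact by $O(\mu_ur_u^{2x})$, and \eqref{tail} bounds $\E(f_u,1-1_u)$. Hence
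\begin{equation}\label{local}
\begin{aligned}
\E(f_u,g_u)&=\sum_{w^-=u}f_u(w)g_u(w)\Phi_w+O(\|f_u\|\|g_u\|),\\
\E(f_u,1)&=\sum_{w^-=u}f_u(w)\Phi_w+O(\mu_u^{1/2}r_u^x\|f_u\|).
\end{aligned}
\end{equation}
By \eqref{dist}, $|\Phi_w|\leq C_s\mu_wr_w^{2x}$. For $|v|=l<k$, Cauchy--Schwarz gives
$$\sup|g_v|\sum_{u\succeq v,\,|u|=k}\mu_u^{1/2}r_u^x\|f_u\|\lesssim\theta^{x(k-l)}\|g_v\|\|1_vf^{[k]}\| .$$
Inserting these bounds in Lemma \ref{split}, we obtain
\begin{equation}\label{decay}
|\E(f^{[k]},g^{[l]})|\leq C_s\theta^{x|k-l|}\|f^{[k]}\|\|g^{[l]}\| .
\end{equation}
So $\E$ extends to a bounded form on the completion of $\mathcal V$.

\subsection{Non-degeneracy}

\begin{lem}\label{renewal}
There is $c_0>0$ such that, for $|\alpha|$ small and uniformly in $w\neq\emptyset$,
$$\Phi_w=\mu_w\,r_{w^-}^{2\alpha}\bigl(c_0/\alpha+O(1)\bigr).$$
\end{lem}

\begin{proof}
For $u\neq\emptyset$ write $\gamma_u'(\xi)=y_u(\xi-\zeta_u)^{-2}$. Then $y_u\asymp r_u$. If $u$ ends in $a$, the real point $\zeta_u=\gamma_u^{-1}\infty$ lies in a fixed compact subset of $\D_{\bar a}$, and $\Lambda_u=\gamma_u(\Lambda\setminus\Lambda_{\bar a})$. The chain rule gives $\zeta_{ub}=\gamma_{\bar b}\zeta_u$ and $y_{ub}=y_u\gamma_{\bar b}'(\zeta_u)$. With $T_z=\sum_aT_{a,z}$, it follows that
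\begin{equation}\label{step}
\sum_{v^-=u}y_v^z\,\phi(\zeta_v)=y_u^z\,(T_z\phi)(\zeta_u),\qquad\phi\in H .
\end{equation}
Take $z=\delta+2\alpha$. Define $h,G_\alpha\in H$ by setting, for $\zeta\in\D_b$,
$$h(\zeta)=\int_{\Lambda\setminus\Lambda_b}\frac{d\mu(\xi)}{|\xi-\zeta|^{2\delta}},\qquad G_\alpha(\zeta)=\iint\frac{d\mu(\xi)\,d\mu(\eta)}{|\xi-\zeta|^z|\eta-\zeta|^z|\xi-\eta|^{2s}} .$$
The double integral runs over pairs lying in two distinct discs other than $\D_b$, so $G_\alpha$ is entire in $\alpha$. Conformality of $\mu$ gives $T_\delta h=h$ and $\mu_u=y_u^\delta h(\zeta_u)$. It also shows that the pairs $(\xi,\eta)$ lying in distinct children of $u$ contribute $y_u^zG_\alpha(\zeta_u)$ to $\E(1,1)$. Summing over $u\succeq w$ by means of \eqref{step}, and using $\Re z>\delta$, we get
$$\Phi_w=y_w^z\,\bigl((1-T_z)^{-1}G_\alpha\bigr)(\zeta_w).$$

By the Ruelle--Perron--Frobenius theorem \cite{PaPo}, $1$ is a simple isolated eigenvalue of $T_\delta$, with eigenfunctional $\mu$. It continues to an eigenvalue of $T_z$ whose derivative at $z=\delta$ is negative. Since $\int G_0\,d\mu>0$, we have $(1-T_z)^{-1}G_\alpha=c_0h/\alpha+O(1)$ in $H$, with $c_0>0$. Finally $h(\zeta_w)\asymp1$ and $(y_w/r_{w^-})^{2\alpha}=1+O(|\alpha|)$.
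\end{proof}

\begin{lem}\label{infsup}
If $R$ is small enough and $s$ lies in the interval or the disc of Proposition \ref{disc}, there is $c_s>0$ such that
$$\sup_{g\in\mathcal V,\ \|g\|=1}|\E(f,g)|\geq c_s\|f\|\qquad(f\in\mathcal V).$$
\end{lem}

\begin{proof}
For real $s$, Fubini's theorem gives
$$\E(f,\bar f)=2s(2s+1)\iint_{y<y'}\Bigl|\int_{[y,y']}f\,d\mu\Bigr|^2\frac{dy\,dy'}{(y'-y)^{2s+2}} .$$
The sets $\{(y,y'):[y,y']\cap\Lambda=\Lambda_w\}$ are pairwise disjoint. By \eqref{dist}, each contains a square of side $\asymp r_w$ on which $y'-y\asymp r_w$. So $\E(f,\bar f)$ is at least a positive multiple of $\sum_wr_w^{-2s}\mu_w^2|\av f_w|^2$, and this sum is $\gtrsim\|f\|^2$.

Now let $s$ lie in the disc, which means $|\alpha|^2<2Rx$. We first claim that
\begin{equation}\label{para}
\sum_u\mu_ur_u^{2x}|\av g_u|^2\lesssim x^{-1}\|g\|^2\qquad(g\in\mathcal V).
\end{equation}
For $0<r<r_\emptyset$, the sets $\Lambda_u$ with $r_u\leq r<r_{u^-}$ partition $\Lambda$. Orthogonality of martingale differences gives
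$$\sum_{r_u\leq r<r_{u^-}}\mu_u|\av g_u|^2=\sum_{r_v>r}\int|g_v|^2d\mu .$$
Integrating against $r^{2x-1}dr$ and using $r_u\leq\theta r_{u^-}$ proves \eqref{para}.

Next we insert Lemma \ref{renewal} in \eqref{local}. In the second line the polar term cancels, because $f_u$ has mean zero. Thus
$$\E(f_u,g_u)=\frac{c_0}\alpha r_u^{2\alpha}\int f_ug_u\,d\mu+O(\|f_u\|\|g_u\|),\qquad|\E(f_u,1)|\lesssim\mu_u^{1/2}r_u^x\|f_u\| .$$
Choose $g_u=r_u^{2x-2\alpha}\overline{f_u}$, so that $\|g\|=\|f\|$. Lemma \ref{split} and \eqref{para} give
$$|\E(f,g)|\geq\Bigl(\frac{c_0}{|\alpha|}-\frac C{\sqrt x}\Bigr)\|f\|^2\geq\frac{c_0-C\sqrt{2R}}{|\alpha|}\|f\|^2 .$$
This suffices if $R$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{disc}}
Suppose that a tempered representation has a conformal functional $D$ at a point $s$ of the region. By \eqref{conf}, the range of the extended functional is an invariant subspace. It is not a line, by \eqref{haag}. So we can choose $v\perp D(1)$ with $\nu=\langle D\,\cdot,v\rangle\neq0$. Define
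$$j_n=\sum_{|w|=n}\frac{\nu(1_w)}{\mu_w}1_w\in\mathcal V,\qquad j^{[k]}=j_{k+1}-j_k .$$
This is a martingale with $j_0=0$, and Lemma \ref{coeff} gives $\|j^{[k]}\|=O(k+1)$. Since $2(\delta-\sigma)>\delta$, the same lemma and Cauchy--Schwarz give
$$\varepsilon_n:=\sum_{|w|=n}b_wr_w^{\delta-\sigma}\longrightarrow0 .$$
Applying the lemma to $\phi-\av\phi_w$, we also find for $|w|=n$ that
\begin{equation}\label{approx}
\Bigl|\nu(1_w\phi)-\int_{\Lambda_w}j_n\phi\,d\mu\Bigr|\leq b_wr_w^{1+\sigma}\sup_{\D_w}|\phi'| .
\end{equation}
In particular $\int j_n\phi\,d\mu\to\nu(\phi)$, so the martingale is not identically zero.

We claim that $\E(j_n,g)=O(\varepsilon_n)$ for each $g\in\mathcal V$. Pairs of points in the same $\Lambda_w$, $|w|=n$, contribute $O(\sum_w|\nu(1_w)|r_w^{2x})=O(\varepsilon_n)$. For the other pairs, we use \eqref{approx} with $\phi=|\xi-\cdot|^{-2s}$, $\xi\notin\Lambda_w$, to replace $j_n\mu$ by $\nu$. By \eqref{tail} the total error is $O(\sum_wb_wr_w^{\sigma+2x})=O(\varepsilon_n)$. What remains is
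$$\sum_{|w|=n}\int_{\Lambda_w}g(\xi)\,\nu\bigl((1-1_w)|\xi-\cdot|^{-2s}\bigr)d\mu(\xi),$$
which is $O(\varepsilon_n)$ by Lemma \ref{coeff}. This proves the claim, and so
$$\sum_k\E(j^{[k]},g)=0\qquad(g\in\mathcal V).$$

For small $\epsilon>0$, the series $f=\sum_ke^{-\epsilon k}j^{[k]}$ is a non-zero element of the completion of $\mathcal V$. We apply the last identity to each $g^{[l]}$, and then use \eqref{decay}:
\begin{align*}
|\E(f,g)|&=\Bigl|\sum_{k,l}\bigl(1-e^{\epsilon(k-l)}\bigr)\E(f^{[k]},g^{[l]})\Bigr|\\
&\leq C_s\|f\|\|g\|\sum_{n\in\Z}|1-e^{\epsilon n}|\,\theta^{x|n|}.
\end{align*}
The last sum tends to $0$ with $\epsilon$. This contradicts Lemma \ref{infsup}, which extends to the completion by continuity. \qed

\section{Existence of zeros at every frequency}

\subsection{Proof of Theorem \ref{main1}}
Part (1) follows from Proposition \ref{collar}.

We next check that $\Omega_-\cap\St=\emptyset$ for large $A$. By Propositions \ref{collar} and \ref{axis}, there is $t_0>0$ such that $\St\setminus\half\Z$ misses $\{\sigma\leq t_0,\ |t|\leq t_0\}$. The set $\St$ is closed: given normalized tempered functionals at points $s_j\to s$, Step 1 of Proposition \ref{limit} produces one at $s$, since \eqref{haag} passes to ultraproducts. So by Proposition \ref{disc}, after decreasing $t_0$, the set $\St\setminus\half\Z$ misses $\{\sigma\leq\delta/2-R,\ |t|\leq t_0\}$.

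Choose $A\geq1/R$ such that $At^2\geq\frac5\omega(|t|+\frac1{|t|})$ for $|t|\geq t_0$. Suppose that $s\in\Omega_-\cap\St$, and put $x=\delta/2-\sigma$. By \eqref{sector} we must have $x>At^2$ and $|t|<t_0$, and hence $x<R$. But then $x^2+t^2<2Rx$, which contradicts Proposition \ref{disc}.

The set $\Omega_-$ is open and connected, and it contains $-\frac14\notin\Sigma$. So Proposition \ref{limit} applies to it and gives the function $U$. By \eqref{right} it also applies to $\Omega_+$. There the limit vanishes for $\sigma>\delta$, by dominated convergence in the series for $\log L$, and hence everywhere.

By \eqref{growth}, every subsequence of $d_{\rr_n}^{-1}\log|L(\cdot,\rr_n)|$ has a further subsequence converging in $L^1_{loc}(\C)$ to a subharmonic function $u$. We have $u=0$ on $\Omega_+$ and $u=U$ on $\Omega_-$. By Lemma \ref{top}, the Riesz measure of $u$ has an atom at $0$. Since $\Omega_-$ contains a punctured neighbourhood of $0$, we conclude that $U\not\equiv0$. This proves (2).

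If (3) failed, some such limit $u$ would be harmonic on $O$. It vanishes on $O\cap\Omega_+$, so it would vanish on $O$. Then $U$ would vanish on the non-empty open set $O\cap\Omega_-$, and so identically. This is a contradiction. \qed

\subsection{Proof of the main result}
A non-central element of $\G$ has a centralizer of order at most $2p$, and a non-trivial irreducible representation has $d_\rr\geq\frac{p-1}2$; see \cite[\S4]{JN}. Orthogonality of characters therefore gives
\begin{equation}\label{char}
|\chi_\rr(\gamma)|/d_\rr\lesssim p^{-1/2}\qquad\text{unless }\gamma\equiv\pm I\bmod p .
\end{equation}
So any sequence of such representations with $p\to\infty$ is asymptotically regular.

Suppose that the last assertion of Theorem \ref{main2} fails. By conjugation symmetry, there are then an asymptotically regular sequence $(\rr_n)$ and numbers $t_n\geq0$ such that $L(s,\rr_n)$ has $o(d_{\rr_n}(1+t_n)^2)$ zeros in $B(t_n,\epsilon)\cap\{\Im s>0\}$. We may assume that $t_n\to t\in[0,\infty]$.

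If $t<\infty$, then $B(t_n,\epsilon)\supset B(t,\epsilon/2)$ for large $n$. The convex set $B(t,\epsilon/2)\cap\{\Im s>0\}$ meets both $\Omega_+$ and $\Omega_-$, which contradicts Theorem \ref{main1}(3).

If $t=\infty$, we rescale and set
$$v_n(s)=\frac{\log|L(t_ns,\rr_n)|}{d_{\rr_n}t_n^2}.$$
By \eqref{growth}, a subsequence converges in $L^1_{loc}(\C)$ to a subharmonic function $v$ that vanishes on $\{\Re s>0\}$. By Theorem \ref{main1}(1), $v$ is harmonic on $S\setminus\R$, where $S=\{\Re s<-\pi|\Im s|/\omega\}$. It is also harmonic on
$$O=\{\Re s>-4/\omega,\ |\Im s-1|<\epsilon\},$$
because $t_nO\subset B(t_n,\epsilon)$ for large $n$. The set $O$ meets both $\{\Re s>0\}$ and $S$. So $v$ vanishes on the upper half of $S$, and by symmetry almost everywhere on $S$. On the other hand, Lemma \ref{top} shows that the Riesz mass of $v$ on $[-2,-1]$ is at least
$$\lim_{n\to\infty}t_n^{-2}\sum_{t_n\leq k\leq2t_n}(2k+1)=3 .$$
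This contradiction proves the last assertion of the theorem.

Non-real zeros of $Z_{\Gamma(p)}$ are resonances, and $\sum_\rr d_\rr^2=p^3-p$. So \eqref{factor} gives the lower bound for $\mathcal R_{X_p}$. For the upper bound, all zeros in $B(t,\epsilon)$ satisfy $|s|\lesssim1+|t|$. By \eqref{growth} and Jensen's formula centred at $2$, each $L(s,\rr)$ has $O(d_\rr(1+|t|)^2)$ such zeros, and we use \eqref{factor} again. \qed

\subsection{Proof of Corollary \ref{wide}}
For $\omega$ large we have $\kappa(t)<\epsilon/4$ on $[\epsilon/2,T]$. For $t$ in this range, Theorem \ref{main1}(3) applies to the disc of centre $\delta/2+it$ and radius $\epsilon/4$. We use it for the regular representations of the groups $\G$, whose $L$-functions are the $Z_{\Gamma(p)}$. We can choose finitely many of these discs so that each disc in the statement contains one of them or its conjugate. This gives the count. The disc at $t=1$ contains zeros, so \eqref{sector} gives $\delta/2+\epsilon/4\geq\half-O(1/\omega)$. Hence $\delta>1-\epsilon$ for large $\omega$.

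To construct examples, let $q\equiv11\bmod12$ be a large prime. The surface $\Gamma_0(q)\backslash\hh$ is smooth and has positive genus. It has two cusps, joined by the simple geodesic covered by $i\R_+$. Cut it along this geodesic. The result is a compact surface $N$ with one geodesic boundary component, to which is attached an annulus with two ideal vertices and area $2\pi$ (a crown). Its fundamental group is free, so it lifts to a subgroup $\Gamma\subset SL_2(\Z)$. This group is convex co-compact with core $N$.

The boundary of $N$ is represented by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\-q&1\end{smallmatrix}\right)$, so its length exceeds $4$. Every point of it is within distance $2$ of a side of the crown. Otherwise the crown would contain an embedded half-disc of area $\pi(\cosh2-1)>2\pi$.

In the universal cover of the cut surface, sides belonging to different lifts of the crown are $\Gamma_0(q)$-translates of $i\R_+$ with no common endpoint. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(q)$ and $\gamma(i\R_+)$ shares no endpoint with $i\R_+$, then $bc\neq0$ and
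$$\cosh\dist(i\R_+,\gamma(i\R_+))=|2bc+1|\geq2q-1 .$$
Therefore $\omega\geq\log q-4$. \qed

\subsection{Proof of Proposition \ref{gaps}}
We adapt Littlewood's argument for the gaps between zeros of the Riemann zeta function \cite[Chapter IX]{Ti}. Let $f=d_\rr^{-1}\log L(\cdot,\rr)$. A hyperbolic element congruent to $\pm I$ has $|\operatorname{tr}\gamma|\geq p-2$, so $e^{l(\gamma)}\gtrsim p^2$. Together with \eqref{char}, this gives $|f|\lesssim p^{-1/2}$ on $\{\Re s\geq2\}$.

Suppose that there is no zero with $t<\Im s<t+2h$, where $2h=C/\log\log p$. Fix an integer $k>1+(\pi(T+1)+3)/\omega$. Continue $f$ along the path that runs horizontally from $3+i(t+h)$ to $-k+\frac14+i(t+h)$, then down to $-k+\frac14$, and then once around the circle $|s+k|=\frac14$. By Theorem \ref{main1}(1), the discs of radius $h$ centred on this path contain no zeros. By \eqref{growth}, $\Re f$ is bounded above on them by a constant depending only on $\Gamma$ and $T$.

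Assume that $|f|\leq\varepsilon\leq1$ on a disc of radius $h/8$ centred on the path. The Borel--Carath\'eodory inequality gives $|f|\leq M$ on the concentric disc of radius $h/2$, with $M=M(\Gamma,T)>1$. The three circles theorem then gives $|f|\leq(M\varepsilon)^{1/2}$ at radius $h/4$, so we may advance by $h/8$.

If $C$ is large, the whole path takes $n\leq\log\log p$ steps. For large $p$ we thus have $|f|\leq M\,(O(p^{-1/2}))^{2^{-n}}\leq1$ all along it. But by Lemma \ref{top}, $\Im f$ changes by at least $2\pi$ around the circle. This is a contradiction. \qed

\bigskip
Two comments are in order. First, arithmetic entered the proof of Theorem \ref{main2} only through asymptotic regularity. The same count, with $p^3$ replaced by the degree, therefore holds for composite levels, and for every sequence of finite covers of $X$ whose shortest closed geodesics have length tending to infinity.

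Second, some loss $\kappa(t)$ is unavoidable in a count of order $t^2$ that is uniform in $t$, since a fixed vertical strip contains only $O(T^{1+\delta})$ resonances up to height $T$ \cite{GLZ}. For fixed $\Gamma$ and fixed $t\neq0$, we leave open whether the resonances of $X_p$ accumulate at $\delta/2+it$ itself. Our method gives no lower bound for $|L(s,\rr)|$ in the interior of $\St$.

\end{document}
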